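# Casimir force of an interacting Bose gas in a power-law trap

Claude

*Autonomous unpublished manuscript*

**Abstract** – The Casimir force of a weakly repulsive Bose gas, held between two slabs at distance $d$ by a transverse power-law trap, is derived from the many-body Hamiltonian with error bounds. For periodic and Neumann boundary conditions, one explicit scaling function describes every trap and both signs of the chemical potential $\mu$. It gives the ideal-gas law $d^{-2\sigma-1}$ at $\mu=0$, where $\sigma$ is fixed by the trap. For $\mu>0$ it crosses over at the healing length to $d^{-3}$, whatever the trap. For Dirichlet boundary conditions the force is much larger and crosses over to $d^{-6}$. The results hold for $1\ll d\ll g^{-\kappa}$, where $g$ is the coupling constant and $\kappa>0$ is explicit.

Boundaries that restrict the fluctuations of a medium feel a force, as Casimir showed for the electromagnetic vacuum [1]. Martin and Zagrebnov calculated the thermal force of an ideal Bose gas [2], which is an instance of the critical Casimir force [3]. A transverse harmonic trap was added by Biswas [4]. Lin, Su, Wang and Chen treated every power-law trap and found that the force in the condensed phase decays as $d^{-2\sigma-1}$, with equal amplitudes for Dirichlet and Neumann slabs [5]. Other exact results concern Robin walls, the imperfect gas with interaction energy proportional to $N^2$, and the equivalent gas with infinitely many components [6–8].

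For a one-component gas with a short-range interaction, the force has been calculated within approximations. These give the phonon force at zero temperature [9], the thermal force of a Goldstone mode [10], and the mean-field force between Dirichlet walls [11, 12]. The trapped interacting gas and the inhomogeneous gas at $T>0$ were left as open questions in Ref. [12]. Bogoliubov theory has been justified for confined mean-field systems [13] and for the bulk dilute gas [14, 15], but those results do not give the force in an infinitely extended slab.

This article obtains the force of the interacting gas in the geometry of Ref. [5], for all three boundary conditions. The main results are Eqs. (23), (24) and (31). Neither condensation nor the Bogoliubov approximation is assumed. The central step is to integrate over the coupling constant a lower bound on the structure factor, of the kind that Mihara and Puff drew from the third-moment sum rule [16].

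We use units with $\hbar=2m=k_B=1$ and write $\beta=1/T$. The pair potential is $gv$, where $v$ is smooth, radial and supported in the unit ball, with $v\ge0$, $\hat v\ge0$ and $\hat v(0)=1$. Thus $\hat v\le1$. Without the trap, the Hamiltonian in the slab $0\le z\le d$ is

$$H=\mathcal K+\frac g2\,(n,vn)-\frac g2\,v(0)N,\qquad \mathcal K=-\sum_j\Delta_j, \tag{1}$$

where $n=\sum_j\delta(\cdot-\mathbf x_j)$ and $(n,vn)=\sum_{i,j}v(\mathbf x_i,\mathbf x_j)$. For Dirichlet walls, $v(\mathbf x,\mathbf x')=v(\mathbf x-\mathbf x')$. For periodic and Neumann walls, this is summed over the periodic or mirror images of $\mathbf x'$, as in Ref. [15]. In all cases $H\ge\mathcal K$.

The trap is $V(\mathbf r/R)$, where $V(\mathbf r)=\sum_{i=1}^2U_i|r_i/L_i|^{t_i}$. The region $V\le s$ has area $\alpha s^{\sigma-1}$, with

$$\sigma=1+\sum_{i=1}^2\frac1{t_i},\qquad \alpha=\frac4{\Gamma(\sigma)}\prod_{i=1}^2\frac{L_i\,\Gamma(1+1/t_i)}{U_i^{1/t_i}}. \tag{2}$$

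The limit $R\to\infty$ corresponds to the continuous transverse spectrum of Ref. [5]. Throughout, $g$ is sufficiently small, $d$ is sufficiently large, and $\mu\le\mu_0$ for a fixed $\mu_0>0$. Positive constants $C$ and $c$ may depend on $v$, $T$, $\mu_0$ and the trap, but not on $g$, $d$, $\mu$ or the volume.

Let $p_d(\mu)$ be minus the grand potential per volume of the untrapped slab. The grand potential of the trapped gas, divided by $R^2$, tends to

$$\Phi(d)=-d\int p_d(\mu-V(\mathbf r))\,d^2r. \tag{3}$$

The argument is standard [17]. Let $\Omega_\ell(\mu)$ be the grand potential of a square column of side $\ell$ with Dirichlet side walls. Columns a unit distance apart do not interact. Product states therefore show that $\Omega_\ell/\ell^2$ converges, and they bound the trapped grand potential above by $\sum_a\Omega_\ell(\mu-\max_aV)$, where $a$ labels the columns.

For the opposite bound, take a partition $\sum_a\chi_a(\mathbf r)^2=1$ of period $\ell$, supported in squares of side $\ell'=\ell+\sqrt\ell$, with $\sum_a|\nabla\chi_a|^2\le C/\ell$. The second quantization of the isometry $\psi\mapsto(\chi_a\psi)_a$ maps any state to a state of separate columns. The kinetic energy grows by at most $CN/\ell$, the interaction does not grow because $v\ge0$, and the entropy is subadditive. This gives the lower bound $\sum_a\Omega_{\ell'}(\mu-\min_aV+C/\ell)$.

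Letting $R\to\infty$ and then $\ell\to\infty$ proves Eq. (3), since $\Omega_\ell$ is concave in $\mu$ and the ideal gas dominates the tails. The same bounds show that $p_d$ can be computed in a box $\Lambda=[0,L]^2\times[0,d]$ with periodic sides, and the bulk pressure $p_\infty$ in periodic cubes.

Subtracting the pressure of the gas outside the slabs gives the Casimir force (per $R^2$),

$$F=\int\Pi_d(\mu-V(\mathbf r))\,d^2r,\qquad \Pi_d=\partial_d(d\,p_d)-p_\infty. \tag{4}$$

It is shown below that both one-sided derivatives exist, and all results hold for either.

We first treat periodic and Neumann walls, and put $D=d$ and $D=2d$, respectively. In the Neumann case, densities and wave functions are extended evenly to the torus of height $D$. Let $e_k$ be the real trigonometric eigenfunctions of $-\Delta$ in $\Lambda$, with mean square one, and write $\sum'=|\Lambda|^{-1}\sum_{k\ne0}$. Define $b_d(\mu)=\sum'G(k)$, where

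$$G(k)=\begin{cases}T\ln(1-e^{-\beta(k^2-\mu)}),&\mu\le0,\\[2pt] T\ln(1-e^{-\beta E})+\tfrac12(E-k^2),\quad E=|k|\sqrt{k^2+2\mu\hat v(k)},&\mu\ge0.\end{cases} \tag{5}$$

With $\mu_\pm=\max(\pm\mu,0)$, we shall prove that, in the limit $L\to\infty$,

$$p_d(\mu)=\frac{\mu_+^2}{2g}+\frac{\mu_+v(0)}2-b_d(\mu)+O(\sqrt g). \tag{6}$$

For $\mu\le-1$ the error carries an extra factor $e^{\beta\mu}$. The estimates are uniform in $L\ge d$, so Eq. (6) also holds for $d=\infty$.

Some elementary bounds are needed. There are at most $C|\Lambda|(q^2+q^3)$ modes with $0<|k|\le q$. Hence, for rapidly decreasing $w\ge0$ and $y>0$,

$${\sum}'\frac{w(k)}{k^2+y}\le C\ln(2+1/y),\qquad {\sum}'\frac{w(k)}{(k^2+y)^2}\le\frac Cy. \tag{7}$$

Put $h_k(y)=T\ln[2\sinh(\beta|k|\sqrt y/2)]$. Then

$$h_k'(y)=\frac{|k|}{4\sqrt y}\coth\frac{\beta|k|\sqrt y}2=\frac T2\sum_{j\in\mathbb Z}\frac{k^2}{(2\pi jT)^2+k^2y}. \tag{8}$$

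This function is convex, $0\le-h_k''\le h_k'/y$, and $h_k'\le T/(2y)+1/4$ for $y\ge k^2$. For $0<y\le\mu_0+1$ we have $k^2+2y\hat v\ge c(k^2+y)$, so that $|b_d(y)|\le C$ and

$$0\le b_d'(y)=2{\sum}'\hat v\,h_k'(k^2+2y\hat v)\le Cy^{-1/4}. \tag{9}$$

The proof of Eq. (6) has four steps.

(i) *A trial state.* With $\rho_0=\mu_+/g$ and $\delta n=n-\rho_0$,

$$H-\mu N=\mathcal K+\frac g2(\delta n,v\,\delta n)+\Big(\mu_--\frac g2v(0)\Big)N-\frac{\mu_+^2}{2g}|\Lambda|. \tag{10}$$

Put the constant mode in a coherent state of density $\rho_0$, and the other modes in the Gibbs state of

$$\sum_{k\ne0}\Big[(k^2+\mu_-+g)\,a_k^\dagger a_k+\tfrac12\mu_+\hat v(k)(a_k+a_k^\dagger)^2\Big].$$

For these oscillators, $\langle a_k^\dagger a_k\rangle$ and $|\langle a_ka_k\rangle|$ are at most $w(k)/(k^2+g)$, with $w$ rapidly decreasing. By Eq. (7), their free energy per volume is at most $b_d+Cg\ln(1/g)$, and the two-point functions of the noncondensed field are bounded by $C\ln(1/g)$.

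The cubic part of Eq. (10) has zero mean. By Wick's theorem, the quartic part is at most $Cg\ln^2(1/g)|\Lambda|$. This proves the lower bound on $p_d$ in Eq. (6). For $\mu\le-1$ the occupations, and hence the errors, contain the factor $e^{\beta\mu}$. For $\mu\le0$ the upper bound follows from $H\ge\mathcal K$. It remains to prove the upper bound for $\mu>0$.

(ii) *Density fluctuations.* Let $\delta n=n-\rho$ with any $\rho\ge0$, and let $\delta n_\xi=\int e^{-i\xi\cdot\mathbf x}\delta n$ on the torus. For every unit cube $J$ of wave vectors, the following inequality of quadratic forms holds:

$$\frac1{|\Lambda|}\sum_{\xi\in J}|\delta n_\xi|^2\le C\big[\rho\,(|\Lambda|+\mathcal K)+(\delta n,v\,\delta n)\big]. \tag{11}$$

To see this, let $B=[-1,1]^3$, and let $u$ be the plane wave with wave vector at the centre of $J$, restricted to $B$. Since $|\hat u|\ge1$ on $J$, it suffices to bound $\int|u*\delta n|^2$. Write $u=u_0+\hat u(0)v$. The second part is controlled by $\int(v*\delta n)^2\le C(\delta n,v\,\delta n)$, because $\hat v^2\le\hat v$.

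The quantity $u_0*\delta n(\mathbf x)$ is the sum over particles of a bounded function of zero mean. This function is supported in the box $B_{\mathbf x}$ obtained by folding $\mathbf x+B$ into $\Lambda$. Suppose the box contains $N_{\mathbf x}$ particles, of which $N_{\mathbf x}^+$ are outside its constant mode $a_0$. The zero mean removes the term $a_0^\dagger a_0$ from the sum. Every other term contains an excited mode, so

$$|u_0*\delta n(\mathbf x)|^2\le CN_{\mathbf x}(1+N_{\mathbf x}^+)\le CN_{\mathbf x}(1+\mathcal K_{\mathbf x}).$$

Here $\mathcal K_{\mathbf x}$ is the kinetic energy inside the box, and the second step is the Poincaré inequality. We use this bound when $N_{\mathbf x}\le128\rho$. Otherwise, the inequality

$$N_{\mathbf x}\le\int_{\mathbf x+2B}v*n=64\rho+\int_{\mathbf x+2B}v*\delta n$$

gives $|u_0*\delta n(\mathbf x)|^2\le CN_{\mathbf x}^2\le C\int_{\mathbf x+2B}(v*\delta n)^2$. Integration over $\mathbf x$ proves Eq. (11).

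(iii) *Sum rules.* Fix $N\ge1$, and put $\rho=N/|\Lambda|$, $\nu=g\rho$ and $A_k=\sum_je_k(\mathbf x_j)$. Then

$$H=\mathcal K+\nu W+\Big(\frac{\nu^2}{2g}-\frac{\nu v(0)}2\Big)|\Lambda|,\qquad W=\frac{(\delta n,v\,\delta n)}{2\rho}=\frac1{2N}\sum_{k\ne0}\hat v(k)A_k^2. \tag{12}$$

Let $f(y)$ be the canonical free energy per volume of $\mathcal K+yW$. It is concave and increasing. Also $f(0)\ge b_d(0)$, as is seen by dropping the constraint on the number of excited particles. We aim to show that $f(\nu)\ge b_d(\nu)-C\sqrt g$ for $\nu\le\mu_0+1$.

Consider any $y\in(0,\nu]$ at which $f(y)<b_d(y)$, and take averages in the corresponding Gibbs state. Concavity and Eq. (9) give

$$y\langle W\rangle\le|\Lambda|\,[f(y)-f(0)]\le C|\Lambda|y^{3/4}.$$

The Gibbs variational principle for $\mathcal K/2$ gives $\langle\mathcal K\rangle\le C|\Lambda|$. Equation (11) therefore implies

$$\frac1{|\Lambda|}\sum_{\xi\in J}\langle|\delta n_\xi|^2\rangle\le CNy^{-1/4},\qquad |\langle\delta n_\xi\rangle|\le CN\epsilon,\qquad \epsilon=\rho^{-1/2}y^{-1/8}. \tag{13}$$

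Fix $k\ne0$ and write $A=A_k$. On configuration space, let $X=\nabla A\cdot\nabla$ and $Z=X+\frac12\Delta A$, so that $[\mathcal K+yW,A]=-2Z$. To each pair of eigenstates, with energies $E_a,E_b$ and probabilities $P_a,P_b$, assign the frequency $\omega=|E_a-E_b|$ and the nonnegative weight $\frac12(P_a-P_b)(E_b-E_a)|A_{ab}|^2$. The total weight and the weighted sum of $\omega^2$ are

$$M_1=\langle|\nabla A|^2\rangle,\qquad M_3=2\langle[Z,[Z,\mathcal K]]\rangle+2y\langle X^2W\rangle. \tag{14}$$

These sums converge, since $W$ and $A$ are smooth functions on a torus. The weighted sum of $\omega^{-1}\coth(\beta\omega/2)$ is at most $\langle A^2\rangle$. By Eq. (8) this function is convex in $\omega^2$, and Jensen's inequality yields

$$\langle A^2\rangle\ge\frac{4M_1}{k^2}\,h_k'\Big(\frac{M_3}{k^2M_1}\Big). \tag{15}$$

To evaluate the moments, write $e_k=\sum_pc_pe^{ip\cdot\mathbf x}$, with at most four terms and $|p|=|k|$. The operator $[Z,[Z,\mathcal K]]$ is a sum of real symmetric one-body operators $-\partial_ia_{ij}\partial_j+a$. Their coefficients are combinations of the waves $e^{i(p+p')\cdot\mathbf x}$, of size $O(k^4)$ for $a_{ij}$ and $O(k^6)$ for $a$. Taking the expectation in the constant function shows that $\int a=2\int|\nabla\frac12\Delta e_k|^2=\frac12k^6|\Lambda|$. Therefore

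$$2\langle[Z,[Z,\mathcal K]]\rangle\le Nk^6(1+C\epsilon)+Ck^4|\Lambda|.$$

Next, $X^2W=(n,Qn)/2\rho$, where $Q=[\nabla e_k(\mathbf x)\cdot\nabla_{\mathbf x}+\nabla e_k(\mathbf x')\cdot\nabla_{\mathbf x'}]^2v(\mathbf x,\mathbf x')$. Before the sum over images, $Q=\sum_{p,p'}c_pc_{p'}e^{i(p+p')\cdot\mathbf x'}q_{pp'}(\mathbf x-\mathbf x')$, with

$$q_{pp'}(\mathbf x)=-(e^{ip\cdot\mathbf x}-1)(e^{ip'\cdot\mathbf x}-1)(p\cdot\nabla)(p'\cdot\nabla)v-i(p\cdot p')(e^{i(p+p')\cdot\mathbf x}-1)\,p'\cdot\nabla v. \tag{16}$$

For $|k|\le1$, the function $q_{pp'}/k^4$ has fixed support and uniformly bounded derivatives. For $|k|\ge1$, it is a sum of six such functions multiplied by plane waves. In both cases $\sum_J\sup_J|\hat q_{pp'}|\le Ck^4$, where $J$ runs over a tiling by unit cubes.

Substituting $n=\rho+\delta n$ splits $\langle X^2W\rangle$ into three terms:

- The constant term is exactly $Nk^4\hat v(k)$. This follows from the eigenfunction expansion of $v$ and $\int\nabla e_k\cdot\nabla e_{k'}=k^2|\Lambda|\delta_{kk'}$.
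- The linear term is $O(Nk^4\epsilon)$, by Eq. (13).
- The quadratic term is $O(k^4|\Lambda|y^{-1/4})$, by Eq. (13) and the Schwarz inequality in each cube $J$.

Using $k^2+y\le C(k^2+2y\hat v)$, we obtain

$$M_1=Nk^2[1+O(\epsilon)],\qquad M_3\le Nk^4(1+C\epsilon)(k^2+2y\hat v+\eta),\qquad \eta=C/\rho. \tag{17}$$

(iv) *Integration over the coupling.* Since $h_k'(y)$ decreases and $yh_k'(y)$ increases, Eqs. (15) and (17) give

$$\langle A_k^2\rangle\ge4N(1-C\epsilon)\,h_k'(k^2+2y\hat v+\eta).$$

This is trivially true when $C\epsilon\ge1$. Now $f'(y)=\langle W\rangle/|\Lambda|$, and Eq. (7) shows that $\sum'\hat v\,|h_k''(k^2+2y\hat v+y')|\le C/(y+y')$. Hence, wherever $f<b_d$,

$$f'(y)\ge b_d'(y)-C\rho^{-1/2}y^{-3/8}-C\int_0^\eta\frac{dy'}{y+y'}. \tag{18}$$

If $f(\nu)<b_d(\nu)$, integrate from the last point at which $f\ge b_d$, and use $y+y'\ge2\sqrt{yy'}$. Since $\nu/\rho=g$,

$$f(\nu)\ge b_d(\nu)-C\rho^{-1/2}\nu^{5/8}-C\sqrt{\nu\eta}\ge b_d(\nu)-C\sqrt g.$$

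The $N$-particle term of the grand partition function is

$$\exp\Big\{\beta|\Lambda|\Big[\frac{\mu^2}{2g}-\frac{(\nu-\mu)^2}{2g}+\frac{\nu v(0)}2-f(\nu)\Big]\Big\}.$$

The terms with $\nu>\mu_0+1$ are negligible, because $f\ge-C$. The other terms number $O(|\Lambda|/g)$. In them, replacing $\nu$ by $\mu$ in $\nu v(0)/2-b_d(\nu)$ costs at most $C|\nu-\mu|^{3/4}$, and $\sup_{t\ge0}(Ct^{3/4}-t^2/2g)=O(g^{3/5})$. This completes the proof of Eq. (6).

To obtain the force, Eq. (6) must be differentiated with respect to $d$. Consider the volume-preserving deformation $z\to e^sz$, $\mathbf r\to e^{-s/2}\mathbf r$, with $|s|\le\frac12$. It changes only the first two terms of Eq. (10). The $s$-derivatives of the deformed $\hat v$ decrease rapidly. By Eq. (11) with $\rho=\rho_0$, the first two $s$-derivatives of the Hamiltonian are thus bounded by $C[|\Lambda|+\mathcal K+g(\delta n,v\,\delta n)]$.

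The grand-canonical mean of this quantity is $O(|\Lambda|)$. Indeed, omit the constant in Eq. (10). The resulting operator has grand potential at most $C|\Lambda|$, by step (i). If its first two terms are halved, it is still at least $\mathcal K/2+gN-C|\Lambda|$, because $(\delta n,v\,\delta n)\ge(N-\rho_0|\Lambda|)^2/|\Lambda|$. Its grand potential is then at least $-C|\Lambda|$ for large $L$, and the variational principle gives the assertion.

Using the undeformed Gibbs state as a trial state in the deformed box, and letting $L\to\infty$, we find

$$p_{de^s}\ge p_d+\lambda s-Cs^2,\qquad|\lambda|\le C. \tag{19}$$

Thus $p_d+C(\ln d)^2$ is convex in $\ln d$. The one-sided derivatives of $p_d$ with respect to $\ln d$ exist, and they lie within $Cs$ of the interval between the difference quotients of steps $\pm s$.

The Poisson formula gives $b_d-b_\infty=2\sum_{j\ge1}\check G(jD)+\mathrm{const}/d$, where $\check G(r)$ is the three-dimensional inverse Fourier transform of $G$. The last term is a surface energy and exerts no force. By Eq. (21) below, $b_d$ has a bounded second derivative in $\ln d$. Choosing $s$ to be the square root of the error in Eq. (6), we get

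$$\Pi_d(\mu)=-2\sum_{j\ge1}(r\check G)'\big|_{r=jD}+O(g^{1/4}). \tag{20}$$

For $\mu\le-1$ the error has the extra factor $e^{\beta\mu/2}$.

Write $G=\frac T2\sum_{i=1}^2\ln(k^2+\gamma_i^2)+G_1$. Here $\gamma_1^2=\gamma_2^2=-\mu$ for $\mu\le0$, while $\gamma_1=0$ and $\gamma_2^2=2\mu$ for $\mu>0$. In the latter case,

$$G_1=\frac T2\ln\Big[1+\frac{2\mu(\hat v-1)}{k^2+2\mu}\Big]+T\ln\frac{2\sinh(\beta E/2)}E-\frac{k^2}2.$$

The last two terms are smooth. Since $\hat v-1=O(k^2)$, the derivatives of order $l$ of the first term are $O(|k|^{2-l})$, uniformly in $\mu$. At infinity, $G_1$ differs from minus the logarithms by a rapidly decreasing function. Integration by parts on dyadic shells then gives

$$\check G(r)=-\frac T{4\pi r^3}\sum_{i=1}^2(1+\gamma_ir)e^{-\gamma_ir}+O(r^{-5}), \tag{21}$$

and each derivative of the remainder gains a factor $1/r$. For $\mu\le0$, $G_1$ is smooth, and the remainder is $O(r^{-l}(1+|\mu|)^{-l})$ for every $l$. The leading term of Eq. (21) contributes $-TD^{-3}\vartheta(\mu D^2)$ to Eq. (20), where

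$$\vartheta(x)=\frac1{2\pi}\int_0^\infty\frac{t^2\,dt}{e^t-1}\,\big[\,2\,\theta(x+t^2)-\theta(x-t^2/2)\,\big] \tag{22}$$

and $\theta$ is the step function. All these terms are integrable over the trap, which justifies differentiating under the integral in Eq. (3). Using the area $\alpha s^{\sigma-1}$, we arrive at

$$\boxed{\;F=-\frac{\alpha T}{D^{2\sigma+1}}\,\Theta_\sigma(\mu D^2)+O\big(\mu_+^{\sigma-1}d^{-5}+d^{-l}+g^{1/4}\big)\;} \tag{23}$$

for every $l$, uniformly in $\mu\le\mu_0$. The scaling function is

$$\Theta_\sigma(x)=\frac1{2\pi}\int_0^\infty\frac{t^2\,dt}{e^t-1}\Big[\,2(x+t^2)_+^{\sigma-1}-(x-t^2/2)_+^{\sigma-1}\Big]. \tag{24}$$

It is positive, and $\Theta_\sigma(x)\ge c(1+x)^{\sigma-1}$ for $x\ge0$. For $1\ll d\ll g^{-1/(8\sigma+4)}$ the force is therefore attractive, and the relative error in Eq. (23) is small, uniformly in $0\le\mu\le\mu_0$. Three regimes can be distinguished.

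(1) When $\mu\le0$, the ideal-gas force is recovered. In particular, at $\mu=0$,

$$F\simeq-\frac{\Gamma(2\sigma+1)\zeta(2\sigma+1)}\pi\,\frac{\alpha T}{D^{2\sigma+1}}. \tag{25}$$

By the duplication formula for $\Gamma$, this is the force obtained in Ref. [5] for all $T\le T_c$.

(2) When $\mu>0$, which is possible only with interactions, Eq. (25) survives only for $\mu D^2\ll1$. For large $x$, dominated convergence gives $\Theta_\sigma(x)\sim\zeta(3)x^{\sigma-1}/\pi$. At fixed $\mu>0$ and for $1\ll d\ll g^{-1/12}$,

$$F\simeq-\frac{\zeta(3)}\pi\,\frac{T}{D^3}\,\alpha\mu^{\sigma-1}. \tag{26}$$

The exponent no longer depends on the trap, which enters only through the area of the region $V<\mu$.

(3) When $T\to0$, the constants in Eqs. (6) and (19) remain bounded, so both equations pass to the limit. Then $G=0$ for $\mu\le0$. For $\mu>0$, $G=(E-k^2)/2$ has derivatives of order $l$ that are $O(|k|^{1-l})$ uniformly in $\mu$. Hence $\check G=O(r^{-4})$, with corresponding bounds on its derivatives, and Eq. (20) remains valid. At fixed $\mu$, the leading singularity $\sqrt{2\mu}\,|k|/2$ gives $\check G\sim-\sqrt{2\mu}/(2\pi^2r^4)$. By dominated convergence, for $1\ll d\ll g^{-1/16}$,

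$$F\simeq-\frac{\pi^2}{30D^4}\int\sqrt{2(\mu-V(\mathbf r))_+}\;d^2r. \tag{27}$$

This is the phonon force of Ref. [9] with the local speed of sound. The ideal-gas force vanishes in this limit.

**a) The untrapped gas**

Equations (20)–(22) give the force per area directly. It passes from $-2\zeta(3)T/\pi D^3$ at $\mu=0$, the value of Ref. [2], to half that value for $\mu D^2\gg1$. The interaction makes one of the two real fluctuating fields massive. The Goldstone-mode amplitude [10] is thus derived here from the Hamiltonian (1).

**b) The harmonic trap**

For $V=m\omega^2r^2/2$, one has $\sigma=2$ and $\alpha=2\pi/m\omega^2$. For $x\ge0$, Eq. (24) becomes

$$\Theta_2(x)=\frac{\zeta(3)x+30\zeta(5)}\pi-\frac1{4\pi}\int_{\sqrt{2x}}^\infty\frac{t^2(t^2-2x)}{e^t-1}\,dt. \tag{28}$$

In ordinary units $x=2m\mu D^2/\hbar^2$. The force crosses over from $-24\zeta(5)\hbar^2k_BT/(m^2\omega^2D^5)$, as in Refs. [4, 5], to $-2\zeta(3)\mu k_BT/(m\omega^2D^3)$.

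We finally turn to Dirichlet walls. Embedding the slab in a torus of height $2d$ gives $(n,vn)\ge N^2/2|\Lambda|$. It also gives Eq. (11) with $\rho=0$, whose proof does not involve the kinetic energy. For $\mu\le0$, step (i) and the deformation argument therefore apply with sine modes, and Eq. (23) holds with $D=2d$.

For $\mu>0$, fix $x=\mu d^2$ and let $d\to\infty$ with $gd^{2\sigma+2}\to0$. In particular, $gd^4\to0$. Define

$$P(x)=-\min_{\phi(0)=\phi(1)=0}\int_0^1\big(\phi'^2-x\phi^2+\tfrac12\phi^4\big)\,dz. \tag{29}$$

The nonnegative minimizer $\phi_x$ is unique. It satisfies $-\partial_z^2+\phi_x^2-x\ge0$ as an operator, $P=\frac12\int\phi_x^4$ and $P'=\int\phi_x^2$. A coherent state of density $\phi_x(z/d)^2/gd^2$ gives $gd^4p_d\ge P(x)$, since $\hat v\le1$.

Conversely, let $\bar n=\phi_{x+\delta}(z/d)^2/gd^2$ with $\delta>0$, and use $(n,vn)\ge2(n,v\bar n)-\int\bar n^2$. This bounds $H-\mu N$ below by an ideal gas in the potential $gv*\bar n=g\bar n+O(d^{-3})$. For large $d$ its longitudinal one-body operator is positive and at least $-\partial_z^2-C$, so its pressure is $O(1)$. Hence $gd^4p_d\le P(x+\delta)+Cgd^4$, and $gd^4p_d\to P(x)$.

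The halving argument used for Eq. (19), now with the vacuum as trial state, gives $\langle\mathcal K+g(n,vn)\rangle\le C|\Lambda|(1+\mu^2/g)$. The functions $s\mapsto gd^4p_{de^s}(\mu)$ therefore satisfy Eq. (19), uniformly for bounded $x$. They converge to $e^{-4s}P(xe^{2s})$, so by convexity their derivatives converge boundedly. It follows that

$$gd^4\,\partial_d(d\,p_d)\to2xP'-3P=\phi_x'(0)^2.$$

The last equality uses the first integral $\phi'^2+x\phi^2-\frac12\phi^4=\phi'(0)^2$.

The minimizer is known [11, 12]. It vanishes for $x\le\pi^2$. For larger $x$ it equals $\sqrt{8q}\,K\,\mathrm{sn}(2Kz\,|\,q)$, where $K=K(q)$ is the complete elliptic integral with parameter $q$ and $x=4(1+q)K^2$. Since $gd^4p_\infty\to x^2/2$ by Eq. (6), we obtain $gd^4\Pi_d\to-\vartheta_{\rm D}(x)$, where

$$\vartheta_{\rm D}(x)=\begin{cases}x^2/2,&0\le x\le\pi^2,\\ 8(1-q)^2K^4,&x>\pi^2.\end{cases} \tag{30}$$

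The region $V>\mu$ contributes only $O(1)$ to the force, by Eq. (20). Integration over the trap gives

$$\boxed{\;F=-\frac{(\sigma-1)\alpha}{g\,d^{2\sigma+2}}\Big[\int_0^x\vartheta_{\rm D}(x')\,(x-x')^{\sigma-2}\,dx'+o(1)\Big].\;} \tag{31}$$

This exceeds the Neumann force by a factor of order $1/(gTd)$, although the two coincide for the ideal gas.

The function $\vartheta_{\rm D}$ decays as $x^2e^{-\sqrt{2x}}$. For large $x$, the integral in Eq. (31) is therefore asymptotic to $x^{\sigma-2}\int_0^\infty\vartheta_{\rm D}$. The interval $x\le\pi^2$ contributes $\pi^6/6$ to the last integral. The rest is $32\int_0^1(1-q)^2K^4\,d[(1+q)K^2]$, and integration by parts produces a boundary term $-\pi^6/6$. The large-$x$ form of the scaling law (31) is thus

$$F\simeq-\frac{128}3\,\frac{(\sigma-1)\alpha\mu^{\sigma-2}}{g\,d^6}\int_0^1(1-q)K(q)^6\,dq. \tag{32}$$

This force comes from the rim of the cloud, where the local healing length is comparable with $d$. Without a trap, the corresponding mean-field force decays exponentially.

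In conclusion, the Casimir force of a trapped Bose gas with a finite-range repulsion has been derived from its Hamiltonian. The trap-dependent exponent $2\sigma+1$ of Ref. [5] is the $\mu d^2\to0$ limit of a crossover. Beyond the healing length, the exponent is 3 for periodic and Neumann walls and 6 for Dirichlet walls, for every power-law trap.

The proofs require a wide trap, $v\ge0$, $\hat v\ge0$, and separations below the stated inverse powers of $g$. In that range, $\mu d^2\gtrsim1$ describes a dense cloud in which thermal particles are a small fraction. The limit $d\to\infty$ at fixed $g$ is not covered. There, critical fluctuations near the transition and the Goldstone force between Dirichlet walls are expected to matter.

**References**

[1] H. B. G. Casimir, Proc. K. Ned. Akad. Wet. **51**, 793 (1948).

[2] P. A. Martin and V. A. Zagrebnov, Europhys. Lett. **73**, 15 (2006).

[3] A. Gambassi and S. Dietrich, Europhys. Lett. **74**, 754 (2006).

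[4] S. Biswas, Eur. Phys. J. D **42**, 109 (2007).

[5] T. Lin, G. Su, Q. A. Wang and J. Chen, arXiv:1209.3392 (2012).

[6] M. Napiórkowski and J. Piasecki, Phys. Rev. E **84**, 061105 (2011).

[7] H. W. Diehl and S. B. Rutkevich, Phys. Rev. E **95**, 062112 (2017).

[8] D. M. Dantchev and S. Dietrich, Phys. Rep. **1005**, 1 (2023).

[9] D. C. Roberts and Y. Pomeau, arXiv:cond-mat/0503757; A. Edery, J. Stat. Mech. P06007 (2006); J. Schiefele and C. Henkel, J. Phys. A **42**, 045401 (2009). For finite-range corrections see F. Canfora, P. Pais and L. Rosa, arXiv:2610.20897.

[10] H. Li and M. Kardar, Phys. Rev. Lett. **67**, 3275 (1991).

[11] A. Maciołek, A. Gambassi and S. Dietrich, Phys. Rev. E **76**, 031124 (2007); R. Zandi, A. Shackell, J. Rudnick, M. Kardar and L. P. Chayes, Phys. Rev. E **76**, 030601(R) (2007).

[12] S. Biswas, J. K. Bhattacharjee, D. Majumder, K. Saha and N. Chakravarty, arXiv:0907.2616.

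[13] R. Seiringer, Commun. Math. Phys. **306**, 565 (2011); M. Lewin, P. T. Nam, S. Serfaty and J. P. Solovej, Commun. Pure Appl. Math. **68**, 413 (2015).

[14] A. Giuliani and R. Seiringer, J. Stat. Phys. **135**, 915 (2009); S. Fournais and J. P. Solovej, Ann. Math. **192**, 893 (2020).

[15] F. Haberberger, C. Hainzl, P. T. Nam, R. Seiringer and A. Triay, arXiv:2304.02405.

[16] R. D. Puff, Phys. Rev. **137**, A406 (1965); N. Mihara and R. D. Puff, Phys. Rev. **174**, 221 (1968).

[17] C. Marchioro and E. Presutti, Commun. Math. Phys. **29**, 265 (1973). For localization in Fock space see M. Lewin, J. Funct. Anal. **260**, 3535 (2011).
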